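\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\fp}{\mathrm{fp}\!}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Symmetry Decomposition of Potentials with Channels:\\
All Orders and the Exact Staircase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider quartic potentials which vanish along nondegenerate channels, in any dimension. Examples are $\sum_{i<j}x_i^2x_j^2$ and the full homogeneous $SU(2)$ Yang-Mills potential. For every symmetry operation we derive the complete semiclassical expansion of the class heat kernel, with a formula for each coefficient and an error bound uniform in the order. The bound is strong enough to control the unsmoothed spectrum. The number of states in each irreducible representation of a finite symmetry group follows its average with a relative error $O(\hbar/E^{3/4})$. In two dimensions this proves that the channels split the representations at almost leading order. In three dimensions it gives a two-term law for the exact staircase, whose second term is logarithmic and depends on the representation. We also complete the known three dimensional averages down to the constant term, and correct one of them.
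\end{abstract}

\section*{Introduction}

Spatially homogeneous Yang-Mills fields lead to mechanical systems with quartic potentials, the simplest being
\[
V_d=\sum_{1\le i<j\le d}x_i^2x_j^2
\]
with $d=2$ or $3$. These vanish on the coordinate axes, so the energy surfaces have channels which run to infinity. The spectrum is nevertheless discrete \cite{simon1}, since the zero point energy across a channel grows along it. The usual semiclassical expansion fails: its first term diverges for $d=2$ and its second for $d=3$.

The leading growth of the total number of states in such problems was established by Robert \cite{robert}, Simon \cite{simon2} and Solomyak \cite{solomyak}; see \cite{camus,cfl} for later extensions. Ivrii \cite{ivrii} has given remainder estimates for the total count with potentials vanishing along some directions, and we do not claim to improve those in the cases he treats. Tomsovic \cite{tom} found the first two terms for $V_2$ by matching a central region to the channels at a distance $Q$. Whelan \cite{whelan} combined this matching with the class heat kernels of \cite{lw}. He obtained, without error estimates, the leading average contribution of each symmetry class for $V_2$ and $V_3$, and predicted the pattern for larger $d$. Matinyan and M\"uller \cite{mm1} carried the matching for the total heat kernel of $V_2$ to order $\hbar^8$. They found that the dominant dependence on $Q$ cancels, but had to postulate the cancellation in general. A resummation in their second paper \cite{mm2} produced another formal series, whose agreement with the first they left open.

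Here we do the matching rigorously, to all orders, for every symmetry operation and in every dimension. The channels may be curved and of any dimension. We then pass from the average to the true number of states in each irreducible representation (irrep). We know of no earlier proof of either result.

The matching is a quantitative form of the singular asymptotics lemma of Br\"uning and Seeley \cite{bs}. The essential step is to place the matching point at $Q=K^{1/4}$ when working to order $K$. The error then grows slowly enough with $K$ that a related trace has a \emph{convergent} expansion. This gives the staircase with the relative accuracy familiar from compact manifolds. The idea of obtaining that accuracy from very precise knowledge of a kernel goes back to Avakumovi\'c \cite{avak}, and our last step is the Fourier Tauberian argument used by H\"ormander \cite{horm68}.

Section 1 states the results and sets up a path integral. Sections 2 and 3 treat the central region and the channels, and Section 4 converts heat kernels into staircases. Sections 5 and 6 work out the examples.

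\section{Formalism}

Let $H=-\frac12\hbar^2\Delta+V$ on $\mathbb R^d$, $d\ge2$, where $V\ge0$ is a nonzero homogeneous quartic polynomial. We assume throughout that
\[
\mathcal C=\{x\ne0:V(x)=0\}
\]
is a smooth submanifold, and that the Hessian of $V$ is positive definite on each of its normal spaces. The components of $\mathcal C$ are the \emph{channels}. For $V_d$ they are the $2d$ half axes.

Let $g$ be an orthogonal map preserving $V$, and put $U(g)\psi(x)=\psi(g^{-1}x)$. By scaling, the class heat kernel and the class staircase,
\[
Z(g)=\mathrm{Tr}\,U(g)e^{-\beta H},\qquad
N(g;y)=\mathrm{Tr}\,U(g)\mathbf 1_{H\le E},
\]
depend only on $h=\hbar\beta^{3/4}$ and $y=E^{3/4}/\hbar$ respectively. If $R$ is an irrep of a finite symmetry group $G$, with dimension $d_R$ and character $\chi_R$, the number of states belonging to $R$ is
\be\label{proj}
N_R(y)=\frac{d_R}{|G|}\sum_{g\in G}\chi_R^*(g)N(g;y).
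\ee

Let $F$ be the fixed space of $g$, let $m=\dim F$, and let $D_g$ be the determinant of $1-g$ on $F^\perp$. The set $\mathcal C\cap F$ is a submanifold, being the fixed set of an isometry of $\mathcal C$. It meets the unit sphere in finitely many compact components $\Sigma$. To each we attach the numbers
\[
k=\dim\Sigma+1,\qquad q=m-k,\qquad \alpha=k-q=2k-m .
\]
Finally, let $k_*$ be the largest dimension of a channel (zero if there is none). Put $\kappa=\max(d,2k_*)$, and put $\ell=1$ if $d=2k_*$ and $\ell=0$ otherwise.

\begin{theorem}\label{t1}
There are numbers $A_n,B_n$ $(n\ge-\kappa)$ and a constant $C$ such that, for every odd $M\ge1$ and all $0<h\le1$,
\be\label{main}
\Big|Z(g)-\sum_{n<M}(A_n+B_n\log h)h^n\Big|\le C^MM^{M/4}h^M ,
\ee
and $|A_n|+|B_n|\le C^MM^{M/4}$ for $n<M$. The exponents $n$ which occur belong to the central series $-m,-m+2,\dots$ or to one of the channel series $-2k,-2k+4,\dots$. A logarithm occurs only where the central series meets a channel series. The coefficients are given by Eq.~(\ref{all}).
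\end{theorem}

Termwise Laplace inversion defines the formal average staircase
\be\label{avg}
\bar N(g;y)=\sum_n\Big(A_n+B_n\frac{\partial}{\partial n}\Big)
\frac{y^{-n}}{\Gamma(1-3n/4)},
\ee
where the derivative acts on the fraction only. The next theorem says in what sense this is an average.

\begin{theorem}\label{t2}
There are $\tau_0>0$ and polynomials $p_n$ of degree at most two, with coefficients $O(\tau_0^{-n})$, such that
\be\label{poisson}
\Theta(\tau):=\mathrm{Tr}\,U(g)e^{-\tau H^{3/4}/\hbar}
=\sum_{n\ge-\kappa}\tau^np_n(\log\tau)
\ee
for $\mathrm{Re}\,\tau>0$ and $|\tau|<\tau_0$. Let $\rho$ be a Schwartz function whose Fourier transform is supported in $(-\tau_0,\tau_0)$ and equals one near zero. Then $\rho*N(g;\cdot)$ has the complete asymptotic expansion (\ref{avg}) as $y\to\infty$.
\end{theorem}

\begin{theorem}\label{t3}
Let $\bar N_R^{\,0}$ be obtained from (\ref{proj}) by replacing each $N(g;y)$ with the terms $n<0$ of (\ref{avg}). Then the unsmoothed staircase satisfies
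\[
N_R(y)=\bar N_R^{\,0}(y)+O\big(y^{\kappa-1}(\log y)^\ell\big).
\]
\end{theorem}

The total number of states grows as $y^\kappa(\log y)^\ell$, so the relative error is $O(1/y)$. No assumption is made about the classical dynamics.

We start from the Feynman-Kac formula \cite{simonbook} for the kernel of $\exp(\frac12h^2\Delta-V)$, evaluated at $(x,gx)$ and integrated over $x$. Write $x=u+hv$ with $u\in F$ and $v\in F^\perp$. The free kernel makes $v$ a Gaussian variable with density proportional to $e^{-|(g-1)v|^2/2}$. The path is $u+h[v+t(g-1)v+b(t)]$, where $b$ is an independent Brownian bridge on $[0,1]$. We absorb the $F$ component of the time average of $b$ into $u$, and call what remains of the bracket $\xi(t)$. Then
\be\label{fk}
Z(g)=\frac{\mathcal I(h)}{D_g(2\pi h^2)^{m/2}},\qquad
\mathcal I(h)=\int_Fdu\;\Ex\,e^{-P},\qquad
P=\int_0^1V(u+h\xi(t))\,dt .
\ee
The estimates below show that $\mathcal I$ is finite for $g=I$. Hence the heat operator is of trace class, the spectrum is discrete, and (\ref{fk}) is indeed the trace.

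The process $\xi$ is centred and Gaussian. Its covariance is the inverse of $-d^2/dt^2$ on paths with $\xi(t+1)=g\xi(t)$, with the constant paths removed. We use three of its properties.
\begin{enumerate}
\item[(a)] Its components in orthogonal $g$-invariant subspaces are independent.
\item[(b)] $X=\max_{0\le t\le1}|\xi(t)|$ satisfies $\mathrm{Prob}(X>x)\le Ce^{-cx^2}$.
\item[(c)] Let $\xi^\perp$ be its component in a nonzero invariant subspace, and fix $c_0>0$. For all $s\ge0$ and every nonrandom $f\in L^2[0,1]$,
\be\label{ball}
\Ex\,e^{-c_0\|s\xi^\perp-f\|^2}\le\prod_\mu(1+2c_0s^2\mu)^{-1/2}\le Ce^{-cs}.
\ee
\end{enumerate}
The first inequality in (\ref{ball}) is a Gaussian integral, the product being over the eigenvalues $\mu$ of the covariance. These are $(2\pi n+\vartheta)^{-2}$, with $e^{i\vartheta}$ an eigenvalue of $g$ on the subspace. At least $s/\pi-C$ of them exceed $s^{-2}$, which gives the second inequality.

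In Sections 2 and 3 we fix an integer $K>d$ with $K-m$ odd, and take
\[
Q=K^{1/4},\qquad 0<h\le1/Q,\qquad \Xi=1+X/Q^2 .
\]
The positive constants $C$ and $c$ may change from line to line, but depend only on $V$ and $g$. Fixed powers of $K$ are absorbed into $C^K$. For any fixed $p$ we have
\be\label{mom}
\Ex\,\Xi^{pK}\le C^K,\qquad
\big(1+\sqrt{P/K}\big)^{pK}e^{-P/4}\le e^{p^2K}.
\ee
The first bound follows from (b), which gives $\Ex X^n\le(Cn)^{n/2}$. The second follows from $p\sqrt{KP}\le P/4+p^2K$.

All our derivative estimates come from the positivity of $P$, through the following lemma.

\begin{lemma}\label{l1}
Let $f\ge0$ be a polynomial of degree at most six on $\mathbb R^n$. Given a real point $x$ and radii $\lambda_i>0$, put $S=\sum_{|\nu|\ge2}|\partial^\nu f(x)|\lambda^\nu/\nu!$. Then for every multi-index $\nu$,
\[
|\partial^\nu e^{-f}(x)|\le\nu!\,\lambda^{-\nu}e^{-f(x)/2+33S}.
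\]
\end{lemma}

\begin{proof}
Let $L=\sum_i\lambda_i|\partial_if(x)|$. Evaluating $f$ at the real point with coordinates $x_i-2\lambda_i\,\mathrm{sgn}\,\partial_if(x)$ gives $0\le f(x)-2L+64S$. On the complex polydisc of radii $\lambda_i$ about $x$ we therefore have $\mathrm{Re}f\ge f(x)-L-S\ge f(x)/2-33S$. Now apply Cauchy's inequality.
\end{proof}

\section{The central region}

For $\theta\in\Sigma$, the tangent and normal spaces of $\mathcal C$ at $\theta$ are $g$-invariant. Call the normal space $\mathcal N_\theta$. The normal space of $\mathcal C\cap F$ within $F$ is then $\mathcal N_\theta\cap F$, of dimension $q$. For a small fixed $\delta$, the points
\be\label{tube}
u=r(\theta+\eta),\qquad r>0,\quad\theta\in\Sigma,\quad
\eta\in\mathcal N_\theta\cap F,\quad|\eta|\le\delta,
\ee
form disjoint tubes, one for each $\Sigma$. In a tube $du=r^{m-1}J(\theta,\eta)\,dr\,d\theta\,d\eta$, where $J$ is a polynomial in $\eta$ with bounded coefficients and $J(\theta,0)=1$.

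Choose an even function $0\le\varphi\le1$, equal to one on $[-\delta/2,\delta/2]$ and supported in $(-\delta,\delta)$, with
\be\label{cut}
|\varphi^{(j)}|\le(CK)^j\le j!\,e^{CK}\qquad(j\le K).
\ee
Such a function is obtained by convolving an indicator function with $K+1$ normalised indicators of width proportional to $1/K$ \cite{hormbook}. Put $\psi_\Sigma=\mathbf 1_{r\ge Q}\,\varphi(|\eta|)$ on each tube, and $\psi_0=1-\sum_\Sigma\psi_\Sigma$. These weights split $\mathcal I$ into $\mathcal I_0+\sum_\Sigma\mathcal I_\Sigma$.

Where $\psi_0\neq0$, either $|u|\le2Q$ or $V(u)\ge c|u|^4$. In the second case $P\ge c|u|^4$, unless $hX\ge c|u|$. Since $h\le1/Q$, in every case
\[
|u|+hX\le CQ\Omega,\qquad\text{where }\ \Omega=\Xi+P^{1/4}/Q .
\]
Apply Lemma \ref{l1} to $P$ as a polynomial in $h$, with $\lambda=1/(Q\Omega^2)$. Then $\lambda X\le Q/\Omega$, so that
\[
S\le C\sum_{n=2}^4(Q\Omega)^{4-n}(Q/\Omega)^n\le CQ^4=CK .
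\]
For $i\le K$ this gives $|\partial_h^ie^{-P}|\le i!\,C^KQ^i\Omega^{2K}e^{-P/2}$. We also have $(1+|u|)^{m+1}\le C^K\Omega^K$ and $\Omega\le2\Xi(1+\sqrt{P/K})$. Hence (\ref{mom}) yields
\[
\Ex|\partial_h^ie^{-P}|\le i!\,C^KQ^i(1+|u|)^{-m-1},
\]
which is integrable over $F$. Taylor's formula now gives
\be\label{centre}
\mathcal I_0=\sum_{i<K}h^i\int_F\psi_0W_i\,du+O\big(C^K(hQ)^K\big),\qquad
W_i=\frac1{i!}\Ex\,\partial_h^ie^{-P}\Big|_{h=0},
\ee
and the coefficient of $h^i$ is at most $C^KQ^i$.

The $W_i$ are the Wigner-Kirkwood densities. Each is a polynomial times $e^{-V}$, and those with odd $i$ vanish by the symmetry $\xi\to-\xi$. Since $\nabla V(u)\in F$, the action $P$ has no term linear in $h$. If $g$ is the identity or a reflection, summing the eigenvalues $\mu$ therefore gives
\be\label{w2}
W_0=e^{-V},\qquad
W_2=-\Big(\frac1{24}\Delta_FV+\frac18\Delta_{F^\perp}V\Big)e^{-V}.
\ee

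\section{Channel calculations}

In the tube around $\Sigma$ we use the variables
\[
s=hr,\qquad\eps=r^{-2},\qquad w=\eta/\eps .
\]
Here $s$ measures the transverse level spacing against the temperature, and $\eps$ measures the departure from adiabaticity. Let $V^{(n)}$ be the part of $V(\theta+\cdot)$ of degree $n$. The parts of degree zero and one vanish, so homogeneity gives
\be\label{action}
P=\frac1{\eps^2}\int_0^1V\big(\theta+\eps(w+s\xi)\big)dt
=\sum_{n=2}^4\eps^{n-2}\int_0^1V^{(n)}(w+s\xi)\,dt .
\ee
This is a nonnegative polynomial in $(s,\eps)\in\mathbb R^2$ of degree at most six. The contribution of the tube is
\be\label{phi}
\mathcal I_\Sigma=\int_Q^\infty r^{\alpha-1}\Phi(hr,r^{-2})\,dr,\qquad
\Phi(s,\eps)=\int_\Sigma d\theta\int dw\;\Ex\,\Psi,
\ee
with $\Psi=\varphi(\eps|w|)J(\theta,\eps w)e^{-P}$. Write $\bar s=1+s$. Along the integration path $\bar s\sqrt\eps=1/r+h\le2/Q$, so the path lies in the region covered by the next lemma.

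\begin{lemma}\label{l2}
If $s,\eps\ge0$, $\eps\bar s^2\le4Q^{-2}$ and $i,j\le K$, then
\[
\int_\Sigma d\theta\int dw\;\Ex\,|\partial_s^i\partial_\eps^j\Psi|
\le i!\,j!\,C^K(\bar sQ)^{2j}e^{-cs}.
\]
\end{lemma}

\begin{proof}
We may assume $\eps|w|\le\delta$. This time put
\[
\Omega=\Xi+\frac{|w|}{\bar sQ^2},\qquad\Lambda=\bar sQ^2\Omega,
\]
so that $|w+s\xi|\le\Lambda$ and $\eps\Lambda\le4\Omega$. We apply Lemma \ref{l1} with the radii
\[
\lambda_s=\Omega^{-2},\qquad\lambda_\eps=Q^2/\Lambda^2=(\bar sQ\Omega)^{-2}.
\]
Consider the term of $S$ which comes from $V^{(n)}$ with $i'$ derivatives in $s$ and $j'$ in $\eps$. Here $i'+j'\ge2$ and $j'\le n-2\le2$. Since $\lambda_sX\le Q^2/\Omega$, this term is at most
\[
C\Lambda^2(\eps\Lambda)^{n-2-j'}(\lambda_\eps\Lambda)^{j'}(\lambda_sX/\Lambda)^{i'}
\le C\Lambda^2\,\Omega^{n-2-i'-j'}(Q^2/\Lambda)^{i'+j'}\le CQ^4 .
\]
Thus $S\le CK$. By (\ref{cut}), the $j$th derivative of $\varphi J$ in $\eps$ is at most $j!\,C^K|w|^j$, and $|w|\le1/\lambda_\eps$. Leibniz's rule gives
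\[
|\partial_s^i\partial_\eps^j\Psi|\le i!\,j!\,C^K(\bar sQ)^{2j}\,\Omega^{4K}e^{-P/2}.
\]
Moreover $(1+|w|)^{q+1}\le C^K\bar s^{\,q+1}\Omega^K$, and $(1+|w|)^{-q-1}$ is integrable. It therefore suffices to show, uniformly in $\theta$ and $w$, that
\be\label{need}
\Ex\big[\Omega^{5K}e^{-P/2}\big]\le C^Ke^{-cs}.
\ee

First take the paths with $\eps sX>\delta$. For these $|w|\le sX$, so $\Omega\le2\Xi$. They also have $X>\delta\bar s/4$, an event of probability at most $Ce^{-cs^2}$. The Cauchy-Schwarz inequality and (\ref{mom}) bound their contribution as required.

The remaining paths stay close to $\theta$. There $\mathcal C$ is a graph $x^\perp=f_\theta(x^\parallel)$ over its tangent space, with $|f_\theta(x^\parallel)|\le|x^\parallel|$. The assumption on the Hessian gives
\[
V(\theta+x)\ge c\,|x^\perp-f_\theta(x^\parallel)|^2 .
\]
By compactness, $c$ and the admissible $\delta$ are uniform in $\theta$. Hence
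\be\label{low}
P\ge c\,\|w+s\xi^\perp-f\|^2,\qquad f(t)=\eps^{-1}f_\theta\big(\eps s\xi^\parallel(t)\big),
\ee
with $f=0$ when $\eps=0$. Since $|f|\le sX$, we get $|w|\le C\sqrt P+2sX$, and so $\Omega\le C\,\Xi(1+\sqrt{P/K})$. By (\ref{mom}), $\Omega^{5K}e^{-P/4}\le C^K\Xi^{5K}$. After Cauchy-Schwarz it remains to bound the expectation of $e^{-P/2}$ over these paths. We use (\ref{low}) and condition on $\xi^\parallel$. This fixes $f$ and, by (a), leaves the law of $\xi^\perp$ unchanged. Then (\ref{ball}) gives the bound $Ce^{-cs}$, which proves (\ref{need}).
\end{proof}

We can now do the matching. Taylor's formula is always applied to $\Psi$ before integrating, so that Lemma \ref{l2} controls every coefficient and every remainder. Denote the coefficient of $\eps^j$ in $\Phi$ by $\Phi_j(s)$, that of $s^i$ by $\Phi^i(\eps)$, and that of $s^i\eps^j$ by $\Phi^i_j$. Set $\Phi^i_j=0$ for $i<0$. The functions $\Phi_j$ do not depend on $\varphi$. The substitution $\xi\to-\xi$ shows that only even $i$ occur, and $(w,\xi)\to(-w,-\xi)$ shows that only even $j$ occur.

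Put $b=(K+\alpha+1)/2$, an integer between $1$ and $K$. Let $T$ take the Taylor polynomial in $s$ of degree less than $K$, and let $T'$ take that in $\eps$ of degree less than $b$. We insert
\[
\Phi=(1-T)(1-T')\Phi+T(1-T')\Phi+T'\Phi
\]
into (\ref{phi}) and treat the three pieces in turn.

The first piece obeys
\[
|(1-T)(1-T')\Phi|\le C^Ks^K(Q^2\eps)^b .
\]
For $s\le1$ this is the double Taylor remainder. For $s\ge1$ it holds for $(1-T')\Phi$ and $T(1-T')\Phi$ separately, because $\bar s^{2b}e^{-cs}\le C^Ks^K$. This piece therefore contributes at most
\[
C^Kh^KQ^{2b}\int_Q^\infty r^{-2}dr\le C^K(hQ)^K .
\]

The second piece contributes exactly
\be\label{p2}
\sum_{i<K}h^i\int_Q^\infty r^{\alpha-1+i}\,\big[(1-T')\Phi^i\big](r^{-2})\,dr .
\ee
Each integral converges and is at most $C^KQ^i$.

The third piece contributes
\[
\sum_{j<b}h^{2j-\alpha}\int_{hQ}^\infty s^{\alpha-1-2j}\Phi_j(s)\,ds .
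\]
Let $e_n(x)=x^n/n$ for $n\neq0$, and $e_0(x)=\log x$. Expanding $\Phi_j$ on $s\le1$, and using $\alpha+K-2j\ge1$, we find that the $j$th integral equals
\be\label{p3}
\fp\int_0^\infty s^{\alpha-1-2j}\Phi_j\,ds
-\sum_{i<K}\Phi^i_j\,e_{\alpha+i-2j}(hQ)
+O\big(C^KQ^{2j}(hQ)^{\alpha+K-2j}\big).
\ee
The finite part fp is the constant term as the lower limit tends to zero, powers and logarithms of that limit being discarded. Both it and $\Phi^i_j$ are at most $C^KQ^{2j}$. After multiplication by $h^{2j-\alpha}$, the error in (\ref{p3}) is $O(C^K(hQ)^K)$. The $i$th term of the sum becomes $-h^i\Phi^i_je_{\alpha+i-2j}(Q)$, together with $-h^i\Phi^i_j\log h$ when $i=2j-\alpha$.

All the dependence on $Q$ now sits in the terms $h^i$. Their coefficient, collected from (\ref{centre}), (\ref{p2}) and (\ref{p3}), is
\be\label{coef}
\int_F\psi_0W_i\,du+\sum_\Sigma\Big[\int_Q^\infty r^{\alpha-1+i}(1-T')\Phi^i\,dr
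-\sum_{j<b}\Phi^i_je_{\alpha+i-2j}(Q)\Big].
\ee
Now $r^{\alpha-1+i}\Phi^i(r^{-2})$ is the integral of $\psi_\Sigma W_i$ over the section of the tube at $r$. So (\ref{coef}) is the constant term, as $L\to\infty$, of the integral of $W_i$ over $F$ with the parts $r>L$ of the tubes removed. (Replacing $\varphi$ by the sharp edge of the tube changes that integral by $O(e^{-cL^4})$.) We call this constant $\fp\int_FW_i$. It does not depend on $Q$, $K$ or $\varphi$. This is the cancellation postulated in \cite{mm1}. We have obtained
\be\label{all}
\boxed{\begin{aligned}
D_g(2\pi h^2)^{m/2}Z(g)\sim{}&\sum_{i\ \mathrm{even}}h^i\;\fp\int_FW_i\,du\\
&+\sum_\Sigma\sum_{j\ \mathrm{even}}h^{2j-\alpha}
\Big[\fp\int_0^\infty s^{\alpha-1-2j}\Phi_j\,ds-\Phi_j^{2j-\alpha}\log h\Big].
\end{aligned}}
\ee
Keeping the powers below $h^K$ leaves an error $O(C^K(hQ)^K)$, and each retained coefficient of $h^n$ or $h^n\log h$ is at most $C^KQ^n$.

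The same error bound holds for $1/Q\le h\le1$. In that range each retained term is at most $C^K(hQ)^K$, while $|Z(g)|\le Z(I)\le Ch^{-\kappa-1}\le C^K$ by the expansion at a fixed order. Taking $K=M+m$ proves Theorem \ref{t1} for $M>d$. Smaller $M$ follow by dropping terms, since $B_n=0$ for odd $n$.

The first term of each channel series has a closed form. At $\eps=0$ the action (\ref{action}) is that of an oscillator on $\mathcal N_\theta$, whose frequency matrix $\omega_\theta$ is the square root of the Hessian. Its class heat kernel is
\[
z_\theta(s)=1\big/\det\nolimits_{\mathcal N_\theta}\big(e^{s\omega_\theta/2}-g\,e^{-s\omega_\theta/2}\big).
\]
Let $D_\theta$ be the determinant of $1-g$ on the tangent directions of $\mathcal C$ orthogonal to $F$. Using (\ref{fk}) for this oscillator, we find that the $j=0$ term contributes
\be\label{lead}
\frac{h^{-2k}}{(2\pi)^{k/2}}\int_\Sigma\frac{d\theta}{D_\theta}
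\Big[\int_h^\infty s^{k-1}z_\theta(s)\,ds\Big]_0
\ee
to $Z(g)$. Here $[\ \cdot\ ]_0$ keeps the constant and logarithmic terms as $h\to0$.

\section{From heat kernels to staircases}

We first prove Theorem \ref{t2}. Let $y_a>0$ be the eigenvalues of $H^{3/4}/\hbar$, and let $\zeta_g(z)=\mathrm{Tr}\,U(g)(H^{3/4}/\hbar)^{-z}$. The Boltzmann factors are $\exp[-(hy_a)^{4/3}]$, so for $\mathrm{Re}\,z>\kappa$
\[
\mathcal M(z):=\int_0^\infty h^{z-1}Z(g)\,dh=\tfrac34\Gamma(3z/4)\zeta_g(z).
\]
Split the integral at $h=1$ and use Theorem \ref{t1}. This continues $\mathcal M$ meromorphically, with polar part $A_n/(z+n)-B_n/(z+n)^2$ at $z=-n$. It also gives
\be\label{mb}
|\mathcal M(z)|\le C^MM^{M/4}\quad\text{if }\
\tfrac12-M\le\mathrm{Re}\,z\le\kappa+1,\quad\mathrm{dist}(z,\mathbb Z)\ge\tfrac12 .
\ee
For $\tau>0$, Mellin inversion gives
\be\label{inv}
\Theta(\tau)=\frac1{2\pi i}\int_{\mathrm{Re}\,z=\kappa+1}
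\frac43\,\frac{\Gamma(z)}{\Gamma(3z/4)}\,\mathcal M(z)\,\tau^{-z}\,dz .
\ee
Let $x=-\mathrm{Re}\,z\ge\frac12$ and $\mathrm{dist}(z,\mathbb Z)\ge\frac12$. The reflection formula and Stirling's formula give
\be\label{gb}
\Big|\frac{\Gamma(z)}{\Gamma(3z/4)}\Big|
=\frac34\Big|\frac{\sin(3\pi z/4)}{\sin\pi z}\Big|\,
\Big|\frac{\Gamma(-3z/4)}{\Gamma(-z)}\Big|
\le C^xx^{-x/4}e^{-\pi|\mathrm{Im}\,z|/8}.
\ee
The factor $x^{-x/4}$ exactly offsets the growth in (\ref{mb}).

Move the contour in (\ref{inv}) to $\mathrm{Re}\,z=\frac12-M$. The integral on the new line is $O(C^M\tau^{M-1/2})$, which tends to zero as $M\to\infty$ if $\tau$ is small. The poles crossed are at most triple, so their residues have the form $\tau^np_n(\log\tau)$. On the circle $|z+n|=\frac12$, the bounds (\ref{mb}) and (\ref{gb}) show that the coefficients of $p_n$ are $O(C^n)$. Thus (\ref{poisson}) holds for small real $\tau$, and by analyticity in a half disc.

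The function $\Theta(\tau)/\tau$ is the Laplace transform of $N(g;y)$. Its $n$th term is the Laplace transform of the tempered distribution
\[
\mathop{\mathrm{Res}}_{z=-n}\;\Gamma(z)\zeta_g(z)\,\frac{y_+^z}{\Gamma(z+1)} .
\]
For $y>0$ this is the residue of $\mathcal M(z)y^z/\Gamma(1+3z/4)$, which is the $n$th term of (\ref{avg}). Convolution with $\rho$ changes it by $O(y^{-\infty})$, since $\rho$ has unit integral and its higher moments vanish. Subtract the terms $n<M$ from $N(g;y)$, with $M\ge2$. By (\ref{poisson}), the Fourier transform of the difference is of class $C^{M-2}$ on $(-\tau_0,\tau_0)$. Its convolution with $\rho$ is therefore $O(y^{2-M})$. Since $M$ is arbitrary, Theorem \ref{t2} follows.

For Theorem \ref{t3}, take the smallest $\tau_0$ among the elements of $G$. Choose instead a Schwartz function $\rho\ge0$ of unit integral, positive on $[-1,1]$, with Fourier transform supported in $(-\tau_0,\tau_0)$. Set $\bar N_R^{\,0}=0$ for $y\le0$, and put
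\[
\varpi(y)=(2+|y|)^{\kappa-1}\log^\ell(2+|y|).
\]
By Theorem \ref{t1}, the derivative of $\bar N_R^{\,0}$ is locally integrable and is $O(\varpi)$ for large $y$. By (\ref{poisson}), the Laplace transform of $dN_R-d\bar N_R^{\,0}$ is $O(\log^2|\tau|)$ near $\tau=0$, and it is locally integrable up to the imaginary axis for $|\tau|<\tau_0$. Fourier inversion then gives
\be\label{bd}
\rho*(dN_R-d\bar N_R^{\,0})=O(1).
\ee
Because $dN_R$ is a positive measure, it follows that
\[
N_R(y+1)-N_R(y)\le C(\rho*dN_R)(y)\le C\varpi(y).
\]
Hence $N_R-\rho*N_R=O(\varpi)$, and likewise $\bar N_R^{\,0}-\rho*\bar N_R^{\,0}=O(\varpi)$. Integrating (\ref{bd}) gives $\rho*(N_R-\bar N_R^{\,0})=O(y)$, which is $O(\varpi)$ since $\kappa\ge2$. Adding these three estimates proves Theorem \ref{t3}.

\section{The potential $V=x_1^2x_2^2$}

For every $V_d$ we have $k=1$, $D_\theta=1$ and $\omega_\theta=\sqrt2$. The finite parts over $F$ may be computed with the cube $|x_i|\le L$ as cutoff. With $v=s/\sqrt2$, Eq.~(\ref{lead}) says that each invariant half axis contributes
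\be\label{axis}
\frac1{\sqrt\pi\,h^2}\Big[\int_{h/\sqrt2}^\infty z\,dv\Big]_0 .
\ee

Take $d=2$ and $g=I$. There are four channels, each with $z=1/(2\sinh v)$, and the bracket equals $\frac12\log(2\sqrt2/h)$. In the centre, the substitution $t=x_1x_2$ gives
\be\label{fp2}
\fp\int e^{-x_1^2x_2^2}=\sqrt\pi(\gamma+2\log2),\qquad
\fp\int x_1^{2a}x_2^{2b}e^{-x_1^2x_2^2}=0\quad(a\ne b),
\ee
where $\gamma$ is Euler's constant. The second relation holds because the integral over the square is a combination of $L^{\pm2(a-b)}$, up to exponentially small terms. The monomials in $W_i$ are even in each variable and have degree $-i$ modulo $4$. If $i\equiv2$ modulo $4$, none has $a=b$. Only the powers $h^{4n-2}$, with their logarithms, therefore occur in $Z(I)$, to all orders.

To find the next logarithm we need $\Phi_2$. For one channel
\[
P=\int_0^1(1+\eps s\xi_1)^2(w+s\xi_2)^2dt,\qquad\Phi_0=\sqrt\pi\,\frac{v}{\sinh v}.
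\]
On $0\le t\le1$, the covariance of $\xi_1$ and that of the transverse oscillator are
\[
\mathcal G(t)=\tfrac12\big(t^2-t+\tfrac16\big),\qquad
\mathcal D(t)=\frac{\cosh v(2t-1)}{4v\sinh v}.
\]
Expanding to second order in $\eps$ and using Wick's theorem, we get
\[
\Phi_2=s^2\Phi_0\Big[-\frac{v^2}6\mathcal D(0)+16v^4\int_0^1\mathcal G\mathcal D^2dt\Big]
=s^2\Phi_0\,\frac{\sinh2v-2v\cosh2v}{64\,v\sinh^2v}.
\]
Thus $\Phi_2=\sqrt\pi(-s^2/24+s^4/480+\cdots)$, and (\ref{all}) gives
\be\label{z2}
Z(I)=\frac{\gamma+8\log2-4\log h}{2\sqrt\pi\,h^2}
-\frac{h^2\log h}{240\sqrt\pi}+O(h^2).
\ee
The first term is Tomsovic's. As a check, the ratio $h^4/480$ of the two logarithms also follows from the logarithmic integrals in the fourth order Wigner-Kirkwood formula of \cite{mm1}, where they were discarded.

Now take the reflection $\sigma$ in a channel axis. Here $V=0$ on $F$, so the $W_i$ are polynomials and all their finite parts vanish. The two invariant channels have $z=1/(2\cosh v)$, whence
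\[
Z(\sigma)=\frac{\sqrt\pi}{2h^2}+O(h^2).
\]
The other classes fix no channel, and have $Z(g)=O(h^{-1})$. Since $\kappa=2$ and $\ell=1$, Theorem \ref{t3} gives, for each irrep of $C_{4v}$,
\be\label{n2}
N_R(y)=\frac{d_R^2}{12\pi}\,y^2\big(4\log y+4\gamma+14\log2-8\big)
+\frac{d_R\,\chi_R(\sigma)}6\,y^2+O(y\log y).
\ee
The splitting at order $y^2$, which Whelan derived for the average, thus holds for the true number of states.

\section{Three and more dimensions}

For $V_3$ we label the classes as in \cite{whelan}. The class $C_1$ is the identity. The classes $C_2$ and $C_3$ are the rotations by $\pi/2$ and $\pi$ about a coordinate axis, and $C_4$ and $C_5$ are the rotations about body and face diagonals of the cube. A prime denotes multiplication by the inversion, so that $C_3'$ and $C_5'$ are the reflections. The data needed in (\ref{axis}) are as follows.
\[
\begin{array}{c|ccccc}
 &C_1&C_2&C_3&C_3'&C_5'\\ \hline
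\text{invariant channels}&6&2&2&4&2\\
1/z&4\sinh^2v&2\cosh2v&4\cosh^2v&2\sinh2v&2\sinh2v\\
{[\ \cdot\ ]_0}&-\frac14&\frac\pi8&\frac14&
\frac14\log\frac{\sqrt2}h&\frac14\log\frac{\sqrt2}h
\end{array}
\]

For the identity, the variables $x_2x_3$, $x_3x_1$ and $x_1x_2$ separate the central integral:
\[
\int|x_1|^pe^{-V}d^3x=\tfrac12\,\Gamma\Big(\frac{1+p}4\Big)^2\Gamma\Big(\frac{1-p}4\Big),
\qquad|p|<1 .
\]
Finite parts are the constant terms of the continuation in $p$. Since $W_2=-\frac16|x|^2e^{-V}$, we obtain
\be\label{z3}
Z(C_1)=\frac{\Gamma^3(\frac14)}{2(2\pi)^{3/2}h^3}-\frac3{2\sqrt\pi\,h^2}
+\frac{\Gamma^3(\frac34)}{(2\pi)^{3/2}h}+O(h).
\ee
The second term comes entirely from the channels. It is absent from \cite{whelan}, although it is of the same order as the contributions of $C_2$ and $C_3$ kept there. The truncated resummation of \cite{mm2} gave a correction of this order with a different coefficient.

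For $C_2$ and $C_3$ the potential vanishes on $F$, so the central series is zero. For $C_3'$ we use (\ref{w2}) and (\ref{fp2}), which show in particular that $\fp\int W_2=0$. For $C_5'$ we have $V=x^2\eta^2+\eta^4/4$ on $F$, and
\[
W_2=-\Big(\frac{x^2}3+\frac{\eta^2}{12}\Big)e^{-V},\qquad
\int_F|x|^pe^{-V}=\tfrac12\,4^{-p/4}\,\Gamma\Big(\frac{1+p}2\Big)\Gamma\Big(-\frac p4\Big)
\]
for $-1<p<0$. This gives $\fp\int W_0=\frac12\sqrt\pi(\gamma+6\log2)$ and $\fp\int x^2e^{-V}=-\pi/4$. Since $\int\eta^2e^{-V}=\pi$, we again find $\fp\int W_2=0$.

The other five classes fix no channel. For $C_4$ and $C_5$ we have $D_g=3$ and $4$, with $V=u^4/3$ and $u^4/4$ on the axis. For $C_1'$, $C_2'$ and $C_4'$ we have $m=0$, so $Z=1/D_g+O(h^2)$ with $D_g=8$, $4$ and $2$. Equation (\ref{avg}) now gives all ten averages, each with error $O(1/y)$:
\begin{align*}
\bar N(C_1)&=\frac{16\,\Gamma^2(\frac14)}{45\sqrt{2\pi^3}}\,y^3-\frac2\pi\,y^2
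+\frac{4\,\Gamma^2(\frac34)}{3(2\pi)^{3/2}}\,y,\\
\bar N(C_2)&=\frac{y^2}3,\qquad\bar N(C_3)=\frac{2y^2}{3\pi},\\
\bar N(C_4)&=\frac{\Gamma^2(\frac14)\,y}{\sqrt{27\sqrt3\,\pi^3}},\qquad
\bar N(C_5)=\frac{\Gamma^2(\frac14)\,y}{6\sqrt{2\pi^3}},\\
\bar N(C_3')&=\frac{y^2}{3\pi}\big(4\log y+4\gamma+10\log2-8\big),\\
\bar N(C_5')&=\frac{y^2}{6\pi}\big(4\log y+4\gamma+14\log2-8\big),\\
\bar N(C_1')&=\frac18,\qquad\bar N(C_2')=\frac14,\qquad\bar N(C_4')=\frac12 .
\end{align*}
Eight of these agree with \cite{whelan}, and the first has two new terms. The last corrects the value $1/6$ given there. Inversion times a rotation by $2\pi/3$ is a reflection times a rotation by $\pi/3$, so its determinant is $2$ rather than $6$.

Here $\kappa=3$ and $\ell=0$, and Theorem \ref{t3} gives a two-term law for the exact staircase:
\be\label{n3}
N_R(y)=\frac{d_R^2\,\Gamma^2(\frac14)}{135\sqrt{2\pi^3}}\,y^3
+\frac{d_R\big[\chi_R(C_3')+\chi_R(C_5')\big]}{12\pi}\,y^2\log y+O(y^2).
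\ee
Without channels the reflections would enter at order $y^2$ and be hidden by the remainder. The channels lift them above it.

For general $d$, Eq.~(\ref{all}) determines the leading behaviour of every class of $V_d$. If $g$ fixes no channel, or if $m\ge3$, it is the normal $y^m$. If $g$ fixes a channel, it is $y^2\log y$ for $m=2$ and $y^2$ for $m=1$. The coefficients are nonzero because $e^{-V}$ and $z$ are positive. This proves the pattern predicted in \cite{whelan}.

Beyond leading order, anomalous terms persist in every dimension. For the identity $z=t^{1-d}$, where $t=2\sinh v$ and $dv=dt/\sqrt{4+t^2}$. For odd $d$ the bracket in (\ref{axis}) is
\[
2^{-d}\,\Gamma\Big(1-\frac d2\Big)\Gamma\Big(\frac{d-1}2\Big)\Big/\sqrt\pi\ne0 .
\]
For even $d$ it contains a logarithm, because the coefficient of $t^{d-2}$ in $(4+t^2)^{-1/2}$ is nonzero. So $\bar N(I)$ always contains a channel term, $y^2$ for odd $d$ and $y^2\log y$ for even $d$.

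As an example with a curved channel, take the full homogeneous $SU(2)$ Yang-Mills potential
\[
V=\sum_{a<b}|\mathbf A_a\times\mathbf A_b|^2,\qquad
\mathbf A_1,\mathbf A_2,\mathbf A_3\in\mathbb R^3,
\]
on $L^2(\mathbb R^9)$, without the Gauss constraint. It is the sum of the squared $2\times2$ minors of the matrix $\mathbf A$, so $\mathcal C$ is the five dimensional cone of rank one matrices. At $e_1\otimes e_1$ we have $V^{(2)}(w)=\sum_{a,b\ge2}w_{ab}^2$, and by symmetry our assumption holds everywhere on $\mathcal C$, with $\kappa=10$ and $\ell=0$. For the identity, $\Sigma=(S^2\times S^2)/\pm$ has volume $8\pi^2$ and $z=(2\sinh v)^{-4}$. Expanding in powers of $e^{-2v}$ gives $\int_0^\infty(v/\sinh v)^4dv=2[\zeta(2)-\zeta(4)]$. Equation (\ref{lead}) and Theorem \ref{t3} then yield
\[
N_R(y)=\frac{d_R^2}{|G|}\,\frac{\zeta(2)-\zeta(4)}{\sqrt\pi\,\Gamma(\frac{17}2)}\,y^{10}+O(y^9)
\]
for any finite group $G$ of orthogonal symmetries, acting faithfully. No element other than the identity contributes at order $y^{10}$, because $\mathcal C$ is connected and spans $\mathbb R^9$, so that any other element has $k\le4$. The leading term is of the partially semiclassical type known from \cite{simon2,solomyak,cfl}. The remainder and the resolution into irreps are what Theorem \ref{t3} adds.

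\section*{Conclusion}

For quartic potentials with nondegenerate channels, each class heat kernel is the sum of a central series in $h^2$ and channel series in $h^4$, with logarithms where they meet. The matching point drops out at every order. Letting it grow with the order gives an error bound which makes the expansion of $\Theta(\tau)$ converge. The arbitrarily fast oscillations in the channels therefore produce no singularities of this trace at small nonzero times, and each irrep follows its average with relative error $O(1/y)$.

The terms of order $y$ in two dimensions and $y^2$ in three are established here for the smoothed staircase only. To resolve them in the exact staircase one would presumably need information about the periodic orbits. Continuous symmetry groups, and channels which cross away from the origin, also lie outside the present argument.

\begin{thebibliography}{99}

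\bibitem{simon1} B. Simon, Ann. Phys. {\bf 146}, 209 (1983).

\bibitem{robert} D. Robert, J. Math. Pures Appl. {\bf 61}, 275 (1982).

\bibitem{simon2} B. Simon, J. Funct. Anal. {\bf 53}, 84 (1983).

\bibitem{solomyak} M. Solomyak, Math. USSR-Sb. {\bf 55}, 19 (1986).

\bibitem{camus} B. Camus and N. Rautenberg, ``Higher dimensional non standard eigenvalue asymptotics'', arXiv:1403.2284.

\bibitem{cfl} E. A. Carlen, R. L. Frank and S. Larson, ``A Jensen inequality for partial traces and applications to partially semiclassical limits'', arXiv:2502.09160.

\bibitem{ivrii} V. Ivrii, ``100 years of Weyl's law'', arXiv:1608.03963, Sec.~3.2.4 and references therein.

\bibitem{tom} S. Tomsovic, J. Phys. A {\bf 24}, L733 (1991).

\bibitem{whelan} N. D. Whelan, ``Symmetry Decomposition of Potentials with Channels'', arXiv preprint (September 1996).

\bibitem{lw} B. Lauritzen and N. D. Whelan, Ann. Phys. {\bf 244}, 112 (1995).

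\bibitem{mm1} S. G. Matinyan and B. M\"uller, ``Adventures of the Coupled Yang-Mills Oscillators: I. Semiclassical Expansion'', quant-ph/0506214.

\bibitem{mm2} S. G. Matinyan and B. M\"uller, ``Adventures of the Coupled Yang-Mills Oscillators: II. YM-Higgs Quantum Mechanics'', quant-ph/0506239.

\bibitem{bs} J. Br\"uning and R. Seeley, Adv. Math. {\bf 58}, 133 (1985).

\bibitem{avak} V. G. Avakumovi\'c, Math. Z. {\bf 65}, 327 (1956).

\bibitem{horm68} L. H\"ormander, Acta Math. {\bf 121}, 193 (1968).

\bibitem{simonbook} B. Simon, {\it Functional Integration and Quantum Physics}, 2nd ed. (AMS Chelsea, Providence, 2005).

\bibitem{hormbook} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1983), Secs.~1.3 and 1.4.

\end{thebibliography}

\end{document}
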